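\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\li}{li}

\begin{document}

\title[A short proof of Johnston's error term]{A short proof of Johnston's bound for the error term in the prime number theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prime number theorem, zero-free region, zero-density estimate}
\subjclass[2020]{11M26, 11N05}

\begin{abstract}
Suppose that every non-trivial zero $\beta+i\gamma$ of $\zeta(s)$ satisfies $\beta\leq 1-\eta(|\gamma|)$, and that
\[
\omega(x)=\inf_{t\geq 1}\{\eta(t)\log x+\log t\}
\]
is $o(\log x)$. By splitting the explicit formula once, we show that
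\[
\frac{|\psi(x)-x|}{x}\ll e^{-\omega(x)}\bigl(1+N(\sigma,T)\bigr),\qquad\text{where}\quad x^{1-\sigma}=T=e^{\omega(x)}(\log x)^2
\]
and $N(\sigma,T)$ counts the zeros with $\beta>\sigma$ and $0<\gamma<T$. Inserting a zero-density estimate gives Johnston's refinement of a theorem of Pintz, with a smaller constant in the exponent and with no regularity assumed of $\eta$.
\end{abstract}

\maketitle

\section{Introduction}
Let
\[
\pi(x)=\sum_{p\leq x}1,\qquad \theta(x)=\sum_{p\leq x}\log p,\qquad \psi(x)=\sum_{p^k\leq x}\log p
\]
be the usual prime counting functions, and let $\li(x)=\int_2^x \mathrm{d}y/\log y$. The accuracy of the prime number theorem is measured by
\[
\Delta_1(x)=\frac{|\pi(x)-\li(x)|}{x/\log x},\qquad \Delta_2(x)=\frac{|\theta(x)-x|}{x},\qquad \Delta_3(x)=\frac{|\psi(x)-x|}{x}.
\]
These quantities are governed by the non-trivial zeros $\rho=\beta+i\gamma$ of $\zeta(s)$, which we always count with multiplicity. The zeros occur in conjugate pairs and satisfy $0<\beta<1$ and $|\gamma|>14$ (see \cite{Edwards}).

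Two kinds of information about the zeros are commonly used. The first is a \emph{zero-free region}, by which we mean any function $\eta:[1,\infty)\to[0,\infty)$ such that
\begin{equation}\label{zerofree}
\beta\leq 1-\eta(|\gamma|)\quad\text{for every non-trivial zero }\rho.
\end{equation}
To such a region one attaches the function
\begin{equation}\label{omegadef}
\omega(x)=\inf_{t\geq 1}\{\eta(t)\log x+\log t\}.
\end{equation}
The second is a \emph{zero-density estimate}
\begin{equation}\label{density}
N(\sigma,t):=\#\{\rho:\beta>\sigma,\ 0<\gamma<t\}\ll t^{A(1-\sigma)^B}(\log t)^C,
\end{equation}
valid for large $t$, uniformly in $\sigma\in[\sigma_0,1]$. Here $A>0$, $B\geq 1$, $C\geq 0$ and $\sigma_0\in(1/2,1)$ are constants.

For suitable $\eta$, Ingham \cite[Theorem 22]{Ingham} obtained $\Delta_i(x)\ll_\varepsilon e^{-(1/2-\varepsilon)\omega(x)}$. Pintz \cite[Theorem 1]{Pintz80} brought in a zero-density estimate and replaced $1/2$ by $1$, and R\'ev\'esz \cite{Revesz} extended this result to arbitrary $\eta$ and to Beurling primes. In 2024, Johnston \cite[Theorem 2.1]{Johnston} quantified the remaining $\varepsilon$ by proving that
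\begin{equation}\label{johnston}
\Delta_i(x)\ll \exp(-\omega(x))\exp\left(2A\omega(x)\left(\frac{\omega(x)}{\log x}\right)^B\right)\omega(x)^C.
\end{equation}
He assumes \eqref{zerofree}, \eqref{density} and $2\log\log x\leq\omega(x)=o(\log x)$. He also requires that $\eta$ be decreasing and continuously differentiable with values in $(0,1/2]$, and that for large $x$ the infimum in \eqref{omegadef} be attained at a unique point $t_0$.

Johnston's proof divides the zeros into three ranges of $\beta$. The left range is estimated trivially. The middle range needs a lemma, deduced from \eqref{density}, on the convergence of $\sum 1/|\gamma|$ over the zeros near the $1$-line. The right range is treated by Stieltjes integration by parts, an analysis of the sign of the derivative of $x^{-\eta(t)}/t$, and a second application of \eqref{density}.

Later work has sharpened the bound for particular regions. For convex regions of regular or slow variation in $\log t$, under some further conditions, Broucke \cite{Broucke} reduced the second exponent in \eqref{johnston} to $(A+\varepsilon)\eta(t_0)^B\log t_0$ by a dissection according to height. Bellotti \cite{Bellotti} treated the Vinogradov--Korobov region with a new density estimate, and Fiori and Jaskari \cite{FJ} gave explicit bounds for a class of twice differentiable regions. There is also a recent preprint of OpenAI \cite{OpenAI} announcing that $\zeta(s)\neq 0$ for $\Re s>7/8$. That statement gives a power saving in $\Delta_i(x)$, and hence implies \eqref{johnston}, but it lies far deeper and we make no use of it. We are concerned with the following question.

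\begin{question}\label{quest}
Does \eqref{johnston} follow just from bounding the terms of the explicit formula one at a time and counting the zeros in a single rectangle?
\end{question}

We show that it does, provided the width and height of the rectangle are chosen together. The middle range, the convergence lemma, the integrations over zeros and the regularity of $\eta$ are then all unnecessary.

\section{Statement of results}
The following theorem is proved in Section \ref{proofsect}.

\begin{theorem}\label{mainthm}
Let $\eta$ be any zero-free region \eqref{zerofree} for which $\omega(x)=o(\log x)$, and put
\begin{equation}\label{choice}
T=e^{\omega(x)}(\log x)^2,\qquad \sigma=1-\frac{\log T}{\log x}.
\end{equation}
Then, for $i\in\{1,2,3\}$ and all sufficiently large $x$,
\begin{equation}\label{rectangle}
\Delta_i(x)\ll e^{-\omega(x)}\bigl(1+N(\sigma,T)\bigr)
\end{equation}
with an absolute implied constant. If moreover \eqref{density} holds and $\omega(x)\geq 2\log\log x$, then for each fixed $\kappa>1$,
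\begin{equation}\label{mainbound}
\Delta_i(x)\ll \exp(-\omega(x))\exp\left(\kappa A\omega(x)\left(\frac{\omega(x)}{\log x}\right)^B\right)\omega(x)^C
\end{equation}
as $x\to\infty$, with an implied constant depending only on $\kappa$ and the constants in \eqref{density}.
\end{theorem}

The case $\kappa=2$ contains the whole of \cite[Theorem 2.1]{Johnston}, and so answers Question \ref{quest}. Johnston observed that his constant $2$ could be reduced with further effort; here every $\kappa>1$ comes from the same argument. The proof evaluates $\eta$ only at ordinates of zeros, so the range $t\geq 1$ may be replaced throughout by $t\geq 3$.

The closest precedent for our argument is Platt and Trudgian's version \cite[\S3]{PT} of the method of Pintz. Working with the classical zero-free region, they split the zeros at a fixed abscissa. They bound the left part trivially and, after integrating by parts, bound the right part by a count of zeros times $e^{-\omega(x)}$. The view of $e^{-\omega(x)}$ as a bound for the largest term of the explicit formula is central to \cite{Pintz17} and \cite{Revesz}, and Johnston uses the moving abscissa $1-\omega(x)/\log x$ together with the height $e^{2\omega(x)}$. What we add is the choice \eqref{choice}. It shifts Johnston's abscissa to the left by $2\log\log x/\log x$, which is enough for the trivial bound to cover every zero to the left of it. The lower height compensates for the wider rectangle.

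Since \eqref{rectangle} does not involve the shape of the density estimate, it can also be combined with estimates other than \eqref{density}. For example, let
\begin{equation}\label{vk}
\eta(t)=\frac{1}{c(\log t)^{2/3}(\log\log t)^{1/3}}\qquad(t\geq 3)
\end{equation}
be a zero-free region, where $c>0$. Taking $\log t=W:=(\log x)^{3/5}(\log\log x)^{-1/5}$ in \eqref{omegadef} shows that $\omega(x)\ll W$. Hence $\log T\ll W$, and so
\[
\frac{1-\sigma}{\eta(T)}=\frac{c(\log T)^{5/3}(\log\log T)^{1/3}}{\log x}\ll 1.
\]
Thus \eqref{rectangle} has the following consequence.

\begin{corollary}
Let \eqref{vk} be a zero-free region, and suppose that for each fixed $K>1$ one has $N(1-K\eta(t),t)\ll_K 1$ as $t\to\infty$. Then $\Delta_i(x)\ll e^{-\omega(x)}$ for $i\in\{1,2,3\}$.
\end{corollary}

This density hypothesis is Theorem 1.2 of Bellotti's preprint \cite{Bellotti}, and the conclusion is also due to her. The calculation above shortens the passage from one to the other.

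\section{Preliminary lemmas}
We need two textbook facts, neither of which depends on \eqref{zerofree} or \eqref{density}. The first is the truncated explicit formula.

\begin{lemma}[{\cite[Chapter 17]{Davenport}}]\label{explicit}
Uniformly for $2\leq T\leq y$,
\[
\psi(y)-y=-\sum_{|\gamma|<T}\frac{y^\rho}{\rho}+O\left(\frac{y(\log y)^2}{T}\right).
\]
\end{lemma}

\begin{lemma}\label{reciprocal}
For $T\geq 2$ we have $\sum_{0<\gamma<T}1/\gamma\ll(\log T)^2$.
\end{lemma}

\begin{proof}
For $n\geq 2$ there are $O(\log n)$ zeros with $n\leq\gamma<n+1$ \cite[Chapter 15]{Davenport}. The sum is therefore $\ll\sum_{2\leq n\leq T}(\log n)/n\ll(\log T)^2$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proofsect}
We treat $\psi$ first, and give the routine passage to $\theta$ and $\pi$ at the end.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Write $L=\log x$, $\omega=\omega(x)$ and $E=e^{-\omega}(1+N(\sigma,T))$. As $0\leq\omega=o(L)$, we have $T\to\infty$ and $\sigma\to 1$, and we may take $x$ so large that $2\leq T\leq\sqrt{x}$. By \eqref{choice},
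\[
x^{\sigma-1}=\frac1T\qquad\text{and}\qquad\frac{L^2}{T}=e^{-\omega}.
\]

\emph{The sum over zeros.} By \eqref{zerofree} and \eqref{omegadef}, every zero with $\gamma>0$ satisfies
\[
\frac{x^{\beta-1}}{\gamma}\leq\exp\bigl(-\eta(\gamma)L-\log\gamma\bigr)\leq e^{-\omega}.
\]
We use this when $\beta>\sigma$, and use $x^{\beta-1}\leq 1/T$ when $\beta\leq\sigma$. By Lemma \ref{reciprocal},
\begin{equation}\label{key}
\sum_{0<\gamma<T}\frac{x^{\beta-1}}{\gamma}\leq e^{-\omega}N(\sigma,T)+\frac1T\sum_{0<\gamma<T}\frac1\gamma\ll e^{-\omega}N(\sigma,T)+\frac{L^2}{T}=E.
\end{equation}
For $\sqrt{x}\leq y\leq x$ we have $T\leq y$ and $|y^\rho/\rho|\leq x^\beta/|\gamma|$. Pairing conjugate zeros in Lemma \ref{explicit} and applying \eqref{key}, we obtain
\begin{equation}\label{uniform}
\psi(y)-y\ll xE\qquad(\sqrt{x}\leq y\leq x).
\end{equation}
The case $y=x$ is \eqref{rectangle} for $i=3$.

\emph{The density estimate.} Suppose now that \eqref{density} holds and that $\omega\geq 2\log L$. Then $\log T=\omega+2\log L\leq 2\omega$, so for large $x$,
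\begin{equation}\label{count}
1+N(\sigma,T)\ll\exp\left(\frac{A(\log T)^{B+1}}{L^B}\right)\omega^C.
\end{equation}
Let $\lambda=\kappa^{1/(B+1)}>1$. If $\log T\leq\lambda\omega$, the exponent in \eqref{count} is at most $\kappa A\omega(\omega/L)^B$. Otherwise $(\lambda-1)\omega<2\log L$, so that $\log T\ll\log L$ and the exponent is $O(1)$. In either case \eqref{rectangle} implies \eqref{mainbound}.

\emph{The functions $\theta$ and $\pi$.} It remains to prove \eqref{rectangle} for $i=1,2$. For $y\leq x$ we have trivially
\[
0\leq\psi(y)-\theta(y)\ll\sqrt{x}\,L^2\leq \frac{xL^2}{T}\leq xE.
\]
So \eqref{uniform} also holds with $\theta$ in place of $\psi$, which settles $i=2$. Finally, partial summation gives
\[
\pi(x)-\li(x)=\frac{\theta(x)-x}{L}+\int_2^x\frac{\theta(y)-y}{y(\log y)^2}\,\mathrm{d}y+\frac{2}{\log 2}.
\]
Since $\theta(y)\leq y\log y$, the range $y\leq\sqrt{x}$ and the constant term contribute $\ll\sqrt{x}\ll xE/L$. The range $\sqrt{x}\leq y\leq x$ contributes
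\[
\ll xE\int_{\sqrt{x}}^x\frac{\mathrm{d}y}{y(\log y)^2}=\frac{xE}{L}.
\]
Hence $\Delta_1(x)\ll E$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bellotti}
C. Bellotti, \emph{A new zero-density estimate for $\zeta(s)$ and the error term in the Prime Number Theorem}, arXiv:2508.02041 (2025).

\bibitem{Broucke}
F. Broucke, \emph{On the connection between zero-free regions and the error term in the Prime Number Theorem}, arXiv:2507.13780 (2025).

\bibitem{Davenport}
H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Graduate Texts in Mathematics 74, Springer, New York, 2000.

\bibitem{Edwards}
H. M. Edwards, \emph{Riemann's Zeta Function}, Academic Press, New York, 1974.

\bibitem{FJ}
A. Fiori and M. Jaskari, \emph{Explicit bounds for the prime number theorem}, arXiv:2609.23222 (2026).

\bibitem{Ingham}
A. E. Ingham, \emph{The Distribution of Prime Numbers}, Cambridge University Press, Cambridge, 1932.

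\bibitem{Johnston}
D. R. Johnston, \emph{Zero-density estimates and the optimality of the error term in the prime number theorem}, arXiv:2411.13791 (2024).

\bibitem{OpenAI}
OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Pintz80}
J. Pintz, \emph{On the remainder term of the prime number formula II. On a theorem of Ingham}, Acta Arith. \textbf{37} (1980), 209--220.

\bibitem{Pintz17}
J. Pintz, \emph{Distribution of zeta zeros and the oscillation of the error term of the prime number theorem}, Tr. Mat. Inst. Steklova \textbf{296} (2017), 207--219.

\bibitem{PT}
D. J. Platt and T. S. Trudgian, \emph{The error term in the prime number theorem}, Math. Comp. \textbf{90} (2021), 871--881.

\bibitem{Revesz}
Sz. Gy. R\'ev\'esz, \emph{The method of Pintz for the Ingham question about the connection of distribution of $\zeta$-zeros and order of the error in the PNT in the Beurling context}, arXiv:2207.00665 (2022).

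\end{thebibliography}

\end{document}
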